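# Knowledge Transfers under Private Information: When Gradualism Replaces Commitment

Claude

*Autonomous unpublished manuscript*

**Abstract.** An expert can irreversibly pass knowledge to a novice, at a loss to himself and to the benefit of others. All parties have private information, and neither training nor payments can be enforced. I characterize what patient parties can sustain with the help of a mediator who only talks. For any number of players and any full-support prior on finitely many types, the limit outcomes are exactly the incentive compatible, individually rational, budget-balanced mechanisms that meet one further condition: if training were cut short at any level, accounts could be settled in a way that no type prefers to carrying on. Under constant returns this condition costs nothing, so the entire Myerson–Satterthwaite frontier is reached without enforcement, whatever the prior. Under decreasing returns it can bind, and then no amount of patience replaces commitment. The proof hides each price in the drift of a long sequence of small payments.

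*"Many a little makes a mickle."* (an English proverb)

## 1 Introduction

A government that pays a foreign manufacturer to train a local firm faces two problems. No court can verify the training, so either side may walk away once it has what it wants. In addition, the government does not know how much the manufacturer stands to lose from a new competitor, and the manufacturer does not know what the technology is worth to the government.

Each problem is well understood on its own. Kuang, Liu and Wei (2026), henceforth KLW, solve the first under complete information. Knowledge is released in shrinking increments, and the loss from lacking commitment vanishes as the parties become patient. Mechanism design solves the second, provided that the outcome of the mechanism is enforced. KLW leave asymmetric information as an open direction. Can gradualism still stand in for a court when the parties do not know each other's stakes? If not, exactly what is lost?

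There is reason to expect a loss. A Bayesian mechanism only has to be attractive on average over the other parties' types. A party who can leave at any time will leave on learning that the terms are bad. He can also misreport, collect the favorable part of the deal, and then leave.

I answer both questions in the patient limit. The model extends that of KLW to any number of beneficiaries, with possibly correlated private information on all sides. Money can flow in either direction. The parties may use a mediator, who cannot hold money, transfer knowledge, or compel anyone.

The main result (Theorem 1) reduces the dynamic game to a static problem. Take an incentive compatible, individually rational, budget-balanced mechanism, and imagine capping its training at level $s$. Say that $s$ can be *settled* if there are balanced transfers under which no type, whatever he reports, prefers the capped mechanism to truth-telling in the original one. In every equilibrium, at every discount factor, every level can be settled. Conversely, every mechanism with this property is a limit of perfect Bayesian equilibrium outcomes.

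No ex post participation constraint appears in this characterization, because a price can be paid without being revealed. The mediator calls for many small payments in both directions, with a slight bias that depends on the reports. Each payment is too small to justify leaving. The biases add up to the required price, yet the whole sequence barely moves anyone's beliefs. Each party therefore keeps evaluating the price on average, as he would before signing a binding contract.

The theorem has three consequences.

1. Under constant returns, enforcement is worthless in the limit. Every payoff available with commitment is available without it, for every prior (Theorem 2). This includes outcomes that no ex post individually rational mechanism can deliver, even an enforced one.
2. Under decreasing returns, the principal still reaches her commitment profit in the standard screening problem (Proposition 2). With private information on both sides, however, there can be a loss that patience does not remove (Proposition 3).
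3. When correlation allows lies to be detected by side bets, the first best is attainable although the bets cannot be enforced (Proposition 4).

**Related Literature.** The closest paper is KLW, which follows Garicano and Rayo (2017) in studying relational knowledge transfers. Their break-even contract is the last phase of my construction. Gradualism with irreversible actions and complete information is studied by Marx and Matthews (2000), Gale (2001), Lockwood and Thomas (2002), and Pitchford and Snyder (2004). Matthews (2013) shows that achievable contributions cannot be blocked by smaller ones, and the settlement condition is an incomplete-information relative of that requirement. Watson (1999) and Hörner and Skrzypacz (2016) study gradualism with private information in particular two-type environments.

The commitment benchmarks come from Baron and Myerson (1982), Myerson and Satterthwaite (1983), Crémer and McLean (1988), and Kosenok and Severinov (2008). A second literature weakens commitment by letting parties refuse the proposed terms, while still enforcing terms that are accepted (Matthews and Postlewaite, 1989; Forges, 1999). Under regularity conditions on the prior, second-best bilateral trade is compatible with ex post participation (Gresik, 1991) and can be approached by bargaining (Ausubel and Deneckere, 1993). In other environments veto rights are costly (Compte and Jehiel, 2009; Gerardi, Hörner and Maestri, 2014). Here nothing is enforced, the prior need not be regular, and the whole limit set is characterized.

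The proof borrows three ideas. The balancing of transfers is in the tradition of d'Aspremont and Gérard-Varet (1979). Incentives are made strict by a small perturbation, as in Abreu and Matsushima (1992), using the random price of Becker, DeGroot and Marschak (1964). The concealment of prices rests on the fact that a bounded martingale can have arbitrarily large variation, familiar from Mertens and Zamir (1977). To my knowledge, its use to neutralize the right to walk away is new.

## 2 Model

### 2.1 Players, Actions, and Payoffs

There are $n\ge2$ players. Player 1 is the expert. The others are *beneficiaries*: a principal, and possibly the novice himself or further sponsors. Player $i$ privately knows a permanent type $\theta_i$ in a finite set $\Theta_i$. The common prior $\mu$ on $\Theta=\prod_i\Theta_i$ satisfies $\underline\mu\equiv\min_\theta\mu(\theta)>0$.

The novice's knowledge starts at $s_0=0$. Each period $t=0,1,\dots$ has three stages.

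1. The level $s_t$ is observed, and communication takes place.
2. Simultaneously, each player pays each other player an amount in $[0,\bar p]$. Payments are public.
3. The expert chooses $s_{t+1}\in[s_t,1]$.

The cap $\bar p>0$ is arbitrary. Communication runs through a *mediator*, a device that observes the public history and exchanges messages with the players according to a fixed, possibly random, rule. Direct cheap talk and silence are special cases.

Let $p_{it}$ be the net receipts of player $i$. His payoff is
$$\sum_{t\ge0}\delta^t\big[(1-\delta)u_i(s_t,\theta_i)+p_{it}\big].$$
Write $G(s,\theta)=\sum_iu_i(s,\theta_i)$ for the surplus.

**Assumption 1.**

i) *Each $u_i(\cdot,\theta_i)$ is continuous and zero at $0$. It is strictly decreasing for the expert and strictly increasing for a beneficiary. Different types of a player have different payoff functions.*

ii) *Each player has a keenest type $\theta_i^\circ$: the difference $u_i(\cdot,\theta_i^\circ)-u_i(\cdot,\theta_i)$ is nondecreasing for every $\theta_i$.*

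iii) *$G(\cdot,\theta^\circ)$ is strictly increasing.*

The remaining types need not be ordered, and training may destroy surplus at any profile other than $\theta^\circ$. With two players of one type each, these are the assumptions that KLW place on the principal and the expert, up to normalization.

### 2.2 Attainable Outcomes

A *transfer rule* is a map $r:\Theta\to\mathbb R^n$ with $\sum_ir_i(\theta)=0$ for every $\theta$. Thus all transfer rules are budget balanced. A *mechanism* $(x,y)$ consists of a distribution $x(\cdot\mid\theta)$ of a knowledge level $q\in[0,1]$ for each $\theta$, and a transfer rule $y$. Distances between mechanisms refer to a fixed metric for weak convergence of $x$ and ordinary convergence of $y$.

The *outcome* of a strategy profile is the mechanism
$$x(A\mid\theta)=(1-\delta)\sum_t\delta^t\Pr(s_t\in A\mid\theta),\qquad y_i(\theta)=\mathbb E\Big[\sum_t\delta^tp_{it}\,\Big|\,\theta\Big].$$
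It gives every type the same payoff as the strategy profile.

**Definition 1.** *A mechanism is **attainable** if for each $\delta$ there are a mediator and a perfect Bayesian equilibrium such that the outcomes converge to the mechanism as $\delta\to1$.*

Paying nothing and training no further, which I call *inactivity*, is a continuation equilibrium under any beliefs. It is the only punishment I use, so beliefs after an observed deviation play no role.

### 2.3 The Commitment Benchmark

Fix a mechanism, and write $q\wedge s=\min\{q,s\}$. Suppose that training is capped at $s$ and transfers follow $r$. Type $\theta_i$ who reports $\theta_i'$ then obtains
$$V_i(\theta_i,\theta_i';s,r)=\sum_{\theta_{-i}}\mu(\theta_{-i}\mid\theta_i)\Big[\int u_i(q\wedge s,\theta_i)\,x(dq\mid\theta_i',\theta_{-i})+r_i(\theta_i',\theta_{-i})\Big].$$
His payoff in the mechanism itself is $U_i(\theta_i)=V_i(\theta_i,\theta_i;1,y)$. The *slacks* at $(s,r)$ are the numbers
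$$\sigma_i(\theta_i,\theta_i';s,r)=U_i(\theta_i)-V_i(\theta_i,\theta_i';s,r).$$

**Definition 2.** *A transfer rule $r$ **settles** level $s$ if all slacks at $(s,r)$ are nonnegative, including those with $\theta_i'=\theta_i$.*

Bayesian incentive compatibility and interim individual rationality can now be written as
$$y\text{ settles level }1,\tag{IC}$$
$$\text{the zero rule settles level }0.\tag{IR}$$
These two conditions describe what the parties could achieve with enforceable contracts.

## 3 Self-Enforcing Mechanisms

### 3.1 Necessary Conditions

The lack of enforcement adds the levels in between:
$$\text{every level }s\in(0,1)\text{ is settled by some transfer rule.}\tag{S}$$

**Lemma 1.** *For every $\delta$ and every mediator, the outcome of every Bayes–Nash equilibrium satisfies (IC), (IR) and (S).*

A player who never pays or trains obtains at least zero, which gives (IR). One type can use the strategy of another, which gives (IC).

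For (S), fix $s$ and let $T\le\infty$ be the first period with $s_{T+1}>s$. Define the transfer rule
$$r_i(\theta)=\mathbb E\Big[\sum_{t\le T}\delta^tp_{it}\,\Big|\,\theta\Big].$$
A beneficiary can imitate type $\theta_i'$ through period $T$ and pay nothing afterwards. Knowledge then stays above $s$, and her later receipts are nonnegative, so she obtains at least $V_i(\theta_i,\theta_i';s,r)$. The expert can imitate $\theta_1'$ through the payment stage of period $T$, choose $s$ in place of $s_{T+1}$, and then be inactive. This gives him at least $V_1(\theta_1,\theta_1';s,r)$. Neither deviation is profitable, so $r$ settles $s$. The same argument applies if payments are restricted to one direction, as in KLW.

One implication of (S) is immediate. Since transfers cancel,
$$\sum_i\mathbb E\,\sigma_i(\theta_i,\theta_i;s,r)=\mathbb E\big[G(q,\theta)-G(q\wedge s,\theta)\big].\tag{1}$$
Training beyond any level must therefore create nonnegative expected surplus. Condition (S) asks for more, because that surplus must also deter players from misreporting and then leaving.

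### 3.2 Characterization

**Theorem 1.** *A mechanism is attainable if and only if it satisfies (IC), (IR) and (S). It suffices to use a mediator who receives one private report from each player and then makes only public announcements.*

By Lemma 1, the attainable set also contains the equilibrium outcomes at every fixed discount factor. The principal's best relational contract in the patient limit thus solves a static problem with linear constraints.

The difficulty in the theorem is that (S) holds only on average over the other players' types. If the mediator announced the transfers that are due, players would learn about those types, and the averages would no longer apply. The next lemma removes this obstacle. In it, $X_m$ is the cumulative net payment from one player to another.

**Lemma 2 (Hidden Payments).** *Fix $d:\Theta\to\mathbb R$, a stake $\eta>0$, and $\xi\in(0,\frac12]$. There are a horizon $N$ and laws $P_0$ and $(P_\theta)_{\theta\in\Theta}$ of a sequence $X_0=0,X_1,\dots,X_N$ with increments in $\{-\eta,0,\eta\}$ such that, for every $\theta$:*

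i) *$\mathbb E_\theta X_N=d(\theta)$;*

ii) *every partial history $h$ satisfies $(1-\xi)P_0(h)\le P_\theta(h)\le(1+\xi)P_0(h)$;*

iii) *$|\mathbb E_\theta[X_N-X_m\mid X_0,\dots,X_m]|\le4|d(\theta)|$ after every possible history.*

*Proof.* Choose a positive multiple $A$ of $\eta$ with $2\max|d|/A\le\xi$. Under $P_0$, let $X$ be a fair random walk with step $\eta$, absorbed at $\pm A$. Absorption is certain, so we can choose $N$ with $v\equiv\mathbb E_0X_N^2\ge A^2/2$. Define
$$\frac{dP_\theta}{dP_0}=1+\frac{d(\theta)X_N}{v}.$$
Part i) follows. Since $X$ is a $P_0$-martingale, the likelihood ratio after $m$ periods is $1+d(\theta)X_m/v$, which gives ii). Finally,
$$\mathbb E_\theta[X_N-X_m\mid X_0,\dots,X_m]=\frac{d(\theta)}{v}\cdot\frac{\mathbb E_0[X_N^2-X_m^2\mid X_0,\dots,X_m]}{1+d(\theta)X_m/v}.$$
The last fraction has numerator in $[0,A^2]$ and denominator at least $\frac12$, which gives iii). ∎

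The equilibrium has two phases. In the *main phase*, small increments of training alternate with hidden payments that move the accounts from the settlement of one level to that of the next. Condition (S) ensures, up to a small error, that stopping is never attractive.

A small amount of knowledge is held back for a *closing phase*, which promises every type a positive expected gain. This gain serves as collateral for each single payment or increment of training. Parts ii) and iii) of Lemma 2 hold after every history, so the collateral suffices even after the least lucky sequence of payments. This is why the construction yields an exact equilibrium. The details are in the Appendix.

### 3.3 Independent Types

With independent types, (S) reduces to one inequality per level. I use the following standard fact, which holds for any full-support prior.

**Lemma 3 (Balancing).** *There is a linear map $\Lambda$ that assigns to every array $a=(a_i(\theta_i))$ with $\sum_i\mathbb E\,a_i(\theta_i)=0$ a transfer rule satisfying $\mathbb E[(\Lambda a)_i(\theta)\mid\theta_i]=a_i(\theta_i)$.*

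Define
$$m_i(\theta_i',s)=\min_{\theta_i}\big[U_i(\theta_i)-V_i(\theta_i,\theta_i';s,0)\big].$$
This is the most that the report $\theta_i'$ can be paid by level $s$ without tempting some type to make that report and leave.

**Proposition 1.** *With independent types, a mechanism satisfying (IC) and (IR) is attainable if and only if*
$$\sum_i\mathbb E\,m_i(\theta_i,s)\ge0\quad\text{for every }s\in(0,1).$$

Under independence, a player's expected receipts depend only on his report. Hence $r$ settles $s$ exactly when the expected receipts of each report $\theta_i'$ are at most $m_i(\theta_i',s)$. Budget balance makes the inequality necessary, and Lemma 3 makes it sufficient.

## 4 Applications

### 4.1 Constant Returns

Say that returns are *constant* if $u_i(s,\theta_i)=\theta_i\phi(s)$, where $\phi$ is continuous and strictly increasing with $\phi(0)=0$ and $\phi(1)=1$. The expert's types are negative numbers and the beneficiaries' types are positive. Assumption 1 then says only that training is strictly efficient at some type profile. The case $n=2$ is the bilateral trade problem, and $n>2$ is the provision of a public good.

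**Theorem 2.** *Suppose returns are constant. For every mechanism satisfying (IC) and (IR), there is an attainable mechanism that gives every player the same payoff at every type profile.*

*Proof.* Replace $x(\cdot\mid\theta)$ by the lottery on $\{0,1\}$ with the same mean of $\phi(q)$. This changes no payoff, under truth-telling or otherwise. In the new mechanism,
$$V_i(\theta_i,\theta_i';s,\phi(s)y)=\phi(s)V_i(\theta_i,\theta_i';1,y)\le\phi(s)U_i(\theta_i)\le U_i(\theta_i).$$
So $\phi(s)y$ settles $s$, and Theorem 1 applies. ∎

The next example shows that this goes beyond what ex post participation allows.

**Example 1.** Let $n=2$ and $\phi(s)=s$. The expert's cost $c=-\theta_1$ is uniform on $\{1,3,10\}$. Independently, the principal's value $v$ is $2$, $4$ or $11$, with probabilities $0.9$, $0.05$ and $0.05$. Efficient training creates expected surplus $41/60$.

Give the three experts the payoffs $(0.55,\,0.35,\,0)$ and the three principals $(1/12,\,3/4,\,65/12)$. Their expectations sum to $41/60$, so Lemma 3 provides transfers that deliver them. The interim probabilities of training are $(1,\,0.1,\,0.05)$ and $(1/3,\,2/3,\,1)$, from which (IC) follows directly. By Theorem 2, the efficient surplus is attainable.

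Now suppose that an efficient mechanism satisfying (IC) gave both players nonnegative payoffs at every type profile. Its prices would satisfy $P_{c,v}\in[c,v]$ when $c<v$, and would be zero otherwise. The cost-3 expert must not gain by reporting 10, so
$$P_{3,11}\ge P_{10,11}-P_{3,4}+3\ge9.$$
The value-11 principal then gets at most $(10+2+1)/3$ from the truth. Reporting 4 gives her at least $(7+7)/3$, a contradiction. In particular, the parties cannot approach efficiency by first making their types public and then playing a complete-information contract.

### 4.2 Decreasing Returns

When only the expert has private information, curvature does not prevent the principal from reaching the profit of the usual screening contract.

**Proposition 2.** *Let $n=2$, let the principal have one type, and let $u_1(s,\theta_1)=-\theta_1c(s)$ with $\theta_1>0$. Any mechanism that maximizes her profit among deterministic mechanisms satisfying (IC) and (IR) is attainable.*

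Two-sided private information is different. Let knowledge consist of a basic part $a(s)=\min\{2s,1\}$ followed by an advanced part $b(s)=\max\{2s-1,0\}$, and let
$$u_1=-a(s)-c\,b(s),\qquad u_2=(Z+1)a(s)+v\,b(s).$$
The cost $c\in\{1,5\}$ and the value $v\in\{2,6\}$ are independent and uniform. Take $Z\ge5$, so that both payoffs are concave.

**Proposition 3.** *In this environment, commitment achieves the first-best surplus $Z+\frac74$. Without commitment, the surplus is at most $Z+\frac53$ in every equilibrium, for every mediator and every $\delta$.*

With commitment, the surplus $Z$ from basic knowledge pays for the information rents on advanced knowledge. Without it, a party can take his share of $Z$ and leave, so the advanced part must pay for its own rents. The loss persists however large $Z$ is.

### 4.3 Correlated Types

Call a transfer rule $\zeta$ a *detecting bet* if $\mathbb E[\zeta_i(\theta_i',\theta_{-i})\mid\theta_i]$ is zero when $\theta_i'=\theta_i$ and negative otherwise. For instance, let three players have types in $\{-1,1\}$ that are conditionally independent, equally accurate, symmetric noisy signals of a fair coin. If the signals are informative, then $\zeta_i=\theta_i\theta_{i+1}-\theta_{i+1}\theta_{i+2}$, with indices modulo 3, is a detecting bet.

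**Proposition 4.** *Suppose a detecting bet exists. An allocation $x$ and interim payoffs $U$ belong to an attainable mechanism if and only if $U\ge0$ and*
$$\sum_i\mathbb E\,U_i(\theta_i)=\mathbb E\,G(q,\theta)\ge\mathbb E\,G(q\wedge s,\theta)\quad\text{for all }s.$$
*In particular, efficient training is attainable with any nonnegative division of the surplus.*

The required bets may be far larger than the value of the relationship. They are honored because they are paid in small pieces, none of which is worth refusing.

## 5 Discussion

### 5.1 Comparison with Kuang, Liu and Wei (2026)

With one type per player, (S) says only that the expected surplus beyond each level is nonnegative. Full transfer meets this condition, which recovers the vanishing loss implied by KLW's contract. Theorem 2 and Proposition 2 extend that conclusion to private information, and Proposition 3 shows that it does not extend in general.

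Gradualism also acquires a second role. In KLW, small steps limit the gain from walking away. Here they also limit what a player learns from each step. On the other hand, KLW find the optimal contract at each fixed $\delta$, where Lemma 1 gives only an outer bound.

### 5.2 The Mediator and Two-Way Payments

The necessary conditions and the loss in Proposition 3 hold with or without a mediator and two-way payments. The sufficiency proof uses both. It also relies on risk neutrality and deep pockets, since each payment is small but the cumulative balance can be large. The construction may require great patience. I do not claim that the same set is attainable with unmediated talk or under limited liability.

## 6 Concluding Remarks

For patient parties with access to a mediator, the whole cost of lacking enforcement is that every truncation of the deal must admit a settlement. The fact that the realized terms may turn out badly for someone costs nothing further. Enforcement is therefore dispensable under constant returns. It is valuable when surplus created early in the relationship is needed to pay for information rents that arise later. The limit set under wealth constraints, and with several experts who control different kinds of knowledge, remains to be determined.

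# Appendix

## A Proofs

### A.1 Proofs for Section 3

Lemmas 1 and 2 and Proposition 1 are proved in the text. Below, a *lie* is a report $\theta_i'\ne\theta_i$.

**Proof of Lemma 3.** The linear map $r\mapsto(\mathbb E[r_i\mid\theta_i])$ sends transfer rules into the hyperplane $\sum_i\mathbb E\,a_i=0$. Let $b$ be orthogonal to its range under the inner product $\sum_i\mathbb E[a_ib_i]$. Then $\sum_\theta\mu(\theta)\sum_ib_i(\theta_i)r_i(\theta)=0$ for every transfer rule $r$. By full support, $b_i(\theta_i)=b_j(\theta_j)$ for all $i$, $j$ and $\theta$, so $b$ is constant. Hence the range is the whole hyperplane, and we take $\Lambda$ to be a linear right inverse. ∎

The proof of Theorem 1 uses three more lemmas. Call a mechanism *strict* if:

- all $U_i(\theta_i)$ are positive;
- every lie has positive slack at $(1,y)$;
- for each $s^\circ<1$, the levels $s\le s^\circ$ have settlements whose slacks are bounded below by a common positive number.

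**Lemma 4.** *Every mechanism satisfying (IC), (IR) and (S) is a limit of strict mechanisms.*

*Proof.* Slacks are affine in $(x,y,r)$. Mixing the given mechanism with a strict one, with any positive weight on the latter, therefore gives a strict mechanism. It suffices to construct one.

Let $\Delta_i(s,\theta_i)=u_i(s,\theta_i^\circ)-u_i(s,\theta_i)$. For $\theta_i\ne\theta_i^\circ$, this is nonnegative, nondecreasing, and positive at $s=1$. Choose $s'<1$ at which all these differences are positive. Then choose $\epsilon\in(0,1)$ so small that
$$\rho(s)\equiv\epsilon\max\{G(s,\theta^\circ)-G(s',\theta^\circ),0\}\le\Delta_i(s,\theta_i)$$
for all $s$, all $i$, and all $\theta_i\ne\theta_i^\circ$. The function $\rho$ is nondecreasing, $\rho(0)=0$, and $\rho(s)<\rho(1)$ for $s<1$.

Fix a player $j$ and another player $h$. Let $q(\theta_j)$ maximize
$$F(s,\theta_j)=u_j(s,\theta_j)+\sum_{i\ne j}u_i(s,\theta_i^\circ)-\rho(s).$$
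Since $\epsilon<1$, we have $q(\theta_j^\circ)=1$. The mechanism $M^j$ selects $q=q(\theta_j)$ if every $i\ne j$ reports $\theta_i^\circ$, and $q=0$ otherwise. Define $r^s$ by the following payments:

- each $i\ne j$ pays $j$ the signed amount $u_i(q\wedge s,\theta_i^\circ)$;
- $j$ pays $h$ the amount $\rho(q\wedge s)$;
- if $h$ reports $\theta_h^\circ$, then $h$ pays $j$ the fee $\underline\mu\rho(s)$.

The transfer rule of $M^j$ is $r^1$, and $r^0=0$. Consider the slacks at $(s,r^s)$.

A player $i\ne j$ gets zero from any report other than $\theta_i^\circ$. If he is not keenest, reporting $\theta_i^\circ$ gives him at most $\rho(q\wedge s)-\Delta_i(q\wedge s,\theta_i)\le0$. If he is keenest and $i\ne h$, the truth also gives zero. The keenest type of $h$ gets $\mathbb E[\rho(q\wedge s)\mid\theta_h^\circ]-\underline\mu\rho(s)$ from the truth. This is zero at $s=0$ and nondecreasing in $s$, because $q=1$ with conditional probability at least $\underline\mu$. So all slacks of the players $i\ne j$ are nonnegative.

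Type $\theta_j$ who reports $\theta_j'$ gets
$$\mu(\theta_{-j}^\circ\mid\theta_j)\,F(q(\theta_j')\wedge s,\theta_j)+\mu(\theta_h^\circ\mid\theta_j)\,\underline\mu\rho(s).$$
All his slacks are therefore at least $\underline\mu^2[\rho(1)-\rho(s)]$. In the equal mixture of $M^1,\dots,M^n$, all slacks of all players at level $s$ are at least $\underline\mu^2[\rho(1)-\rho(s)]/n$. Taking $s=0$ shows that all $U_i(\theta_i)$ are positive.

It remains to make lies strictly costly at level 1. Choose a nonempty finite set $\mathcal Z\subset(0,1)$ such that any two types of a player have different payoffs somewhere on $\mathcal Z$. Choose $\bar u>\max|u_i|$. Consider the mechanism that draws a player $j$, a level $z\in\mathcal Z$ and a price in $[-\bar u,\bar u]$, uniformly and independently. If the reported value $u_j(z,\theta_j)$ exceeds the price, then $q=z$ and $j$ pays the price to another player. Otherwise nothing happens.

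Only the drawn player's report matters, so every lie is strictly worse than the truth. The mechanism's own transfer rule settles all $s\ge\max\mathcal Z$, and it has bounded slacks at the other levels. Adding this mechanism to the previous mixture with a small enough weight gives a strict mechanism. ∎

The next lemma holds back some knowledge for the closing phase, and makes every type profile reach that phase with positive probability.

**Lemma 5.** *Let $(x,y)$ be strict. There is $\gamma>0$ with the following property. For every $\varepsilon>0$ there are $\bar s\in(1-\varepsilon,1)$, $\beta>0$, and a mechanism $(\bar x,\bar y)$ within $\varepsilon$ of $(x,y)$ such that:*

i) *each $\bar x(\cdot\mid\theta)$ is supported on $[0,\bar s]$ and has mass at least $\beta$ at $\bar s$;*

ii) *each $s\in[0,\bar s]$ has a settlement $r^s$ at which every lie has slack at least $\gamma$, where $r^0=0$ and $r^{\bar s}=\bar y$.*

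*Proof.* Let $M_\beta$ be the mechanism that replaces $q$ by $1$ with probability $\beta$ and keeps $y$. Write $V^\beta$ and $U^\beta$ for its payoffs. Define
$$a_i^{\beta,s}(\theta_i)=V_i^\beta(\theta_i,\theta_i;1,0)-V_i^\beta(\theta_i,\theta_i;s,0),\qquad R_\beta(s)=\frac1n\sum_i\mathbb E\,a_i^{\beta,s}(\theta_i),$$
and let $r^{\beta,s}=y+\Lambda\big(a^{\beta,s}-R_\beta(s)\big)$. In $M_\beta$, every truthful slack at $(s,r^{\beta,s})$ equals $R_\beta(s)$. All these objects are continuous in $(\beta,s)$, with $r^{\beta,1}=y$ and $R_\beta(1)=0$.

By strictness and continuity, we can choose first $s^\circ<1$ and then $\gamma>0$ so that the following hold in $M_\beta$ for all small $\beta$:

- for $s\ge s^\circ$, every lie has slack at least $2\gamma$ at $(s,r^{\beta,s})$;
- each $s\le s^\circ$ has a settlement with all slacks at least $2\gamma$, which is the zero rule when $s=0$.

For the second property, use the settlements of $(x,y)$, whose slacks change by $O(\beta)$ uniformly in $s$.

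By (1), $R_0>0$ on $[0,1)$ and $R_\beta\ge2\gamma$ on $[0,s^\circ]$. For $\kappa\in(0,\gamma)$, let $\bar s$ be the *smallest* level with $R_\beta(\bar s)=\kappa$. Then $\bar s\in(s^\circ,1)$ and $R_\beta\ge\kappa$ on $[0,\bar s]$. Since $R_\beta\to R_0$ uniformly, $\bar s\to1$ as $(\beta,\kappa)\to0$.

Let $\bar x$ be the law of $q\wedge\bar s$ under $M_\beta$, and let $\bar y=r^{\beta,\bar s}$. This mechanism satisfies i) and converges to $(x,y)$. Its interim payoffs are $U^\beta-\kappa$, and its function $V$ agrees with $V^\beta$ for $s\le\bar s$. Every slack therefore falls by exactly $\kappa$. Using the settlements above for $s\le s^\circ$, and $r^{\beta,s}$ for $s^\circ<s\le\bar s$, gives ii). ∎

Define a player's *gain* in period $t$ as
$$p_{it}+\delta[u_i(s_{t+1},\theta_i)-u_i(s_t,\theta_i)].$$
His payoff is the discounted sum of his gains, and inactivity yields zero gains. The next lemma adapts the contract of KLW to several beneficiaries.

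**Lemma 6.** *Fix $\bar s<1$ and let $\omega=\max_{i,\theta_i}|u_i(1,\theta_i)-u_i(\bar s,\theta_i)|$. There is $g_0>0$ such that, for all $\delta$ near 1, some deterministic schedule of payments and training starting from $\bar s$ has the following properties:*

i) *each keenest type has discounted gains of at least $g_0$;*

ii) *no keenest type ever profits from a deviation that is followed by inactivity;*

iii) *all payments go to the expert, and each beneficiary pays at most $\omega$ in total.*

*Proof.* On $[\bar s,1]$, define
$$B(s)=\sum_{i\ge2}[u_i(s,\theta_i^\circ)-u_i(\bar s,\theta_i^\circ)],\qquad C(s)=u_1(\bar s,\theta_1^\circ)-u_1(s,\theta_1^\circ).$$
Let $\Phi$ be the maximum of $\delta B-C$, and let $\ell$ be its smallest maximizer. Since $B(1)>C(1)$, the value $\Phi$ is bounded away from zero for $\delta$ near 1, and $\ell>\bar s$.

Restart the clock with $s_0=\bar s$, and define $s_{t+1}$ by $\delta B(s_{t+1})=\Phi+C(s_t)$. If $s_t<\ell$, then $\delta B(s_t)<\Phi+C(s_t)<\delta B(\ell)$. So the sequence is well defined and increasing, and it stays below $\ell$.

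Let $b_{it}=\delta[u_i(s_{t+1},\theta_i^\circ)-u_i(s_t,\theta_i^\circ)]$. Beneficiary $i$ pays $b_{i0}/2$ in period 0 and $b_{it}$ in each later period, which gives iii). Her gain is $b_{i0}/2$ in period 0 and zero afterwards. Moreover, $\sum_{i\ge2}b_{i,t+1}=C(s_{t+1})-C(s_t)$, so each increment of training is exactly repaid to the expert in the next period. This gives ii), and the expert's discounted gains are $\sum_{i\ge2}b_{i0}/2$. Finally, $B(s_1)=\Phi/\delta$ keeps $s_1$ bounded away from $\bar s$, which gives i). ∎

**Proof of Theorem 1.** *Only if.* By Lemma 1, it suffices to show that the three conditions are preserved under limits. For fixed $s$ and $r$, slacks are continuous in $(x,y)$, and they are linear in $r$. This handles (IC) and (IR). Level $s$ can be settled exactly when the vector of slacks at $(s,0)$ lies in the sum of a fixed linear subspace and the nonnegative orthant. That set is a polyhedral cone and hence closed, which handles (S).

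*If.* The attainable set is closed, so by Lemma 4 we may assume that the mechanism is strict. Apply Lemma 5 with $\varepsilon$ so small that the number $\omega$ of Lemma 6 satisfies $n\omega\le\gamma/2$ and $\omega\le\bar p$. From now on, $U$ and $V$ refer to $(\bar x,\bar y)$.

In period 0, the players report their types privately. In each period the mediator then publicly announces the payments and training to be carried out. If she announces the end, or if anyone disobeys, everyone is inactive from then on. On the equilibrium path, players report truthfully and obey. A player who has lied chooses optimally when to stop obeying, which is a discounted stopping problem and has a solution. Beliefs follow Bayes' rule until someone disobeys.

**Step 1: The closing phase.** This phase starts at level $\bar s$. Put $\alpha=\underline\mu\beta/3$, and fix $f>0$ with $nf\le\min\{\alpha g_0/2,\omega\}$.

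The mediator draws a player uniformly. If he did not report his keenest type, she announces the end. Otherwise she asks him to pay $f$ to each other player. In the next period she starts the schedule of Lemma 6 if the reports were $\theta^\circ$, and announces the end if not.

Consider a truthful player who enters this phase assigning probability at least $\alpha$ to every $\theta_{-i}$. If he is asked to pay $f$, then he is keenest and has learned nothing new about the others. For $\delta\ge\frac12$, obeying gives him at least $\delta\alpha g_0-(n-1)f\ge f$. In all other cases his gain is nonnegative, and with probability at least $\alpha/2$ he receives $f$. Together with Lemma 6, this shows that obedience is optimal throughout the phase, and that
$$\text{his expected gain from the closing phase is at least }g\equiv\alpha f/2.\tag{2}$$
No type gains more than $n\omega$ in this phase, whatever he reported and whatever he does.

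**Step 2: The main phase.** Fix
$$0<\eta\le\min\{\bar p,\ \beta g/26,\ \gamma/20\}.$$
Choose a grid $0=z_0<\dots<z_J=\bar s$ of mesh at most $\varepsilon$ such that every $u_i(\cdot,\theta_i)$ varies by at most $\eta$ on each cell. Let $H^j(\theta)=\bar x([z_j,1]\mid\theta)$, so that $H^0=1$ and $H^j\ge\beta$.

The main phase has rounds $j=1,\dots,J$ and is followed by the closing phase. Given reports $\theta$, the mediator starts round $j$ with conditional probability $H^j(\theta)/H^{j-1}(\theta)$, and otherwise announces the end. In round $j$ the expert first trains from $z_{j-1}$ to $z_j$. Then the balanced amount
$$\big[r^{z_j}(\theta)-r^{z_{j-1}}(\theta)\big]/H^j(\theta)$$
is transferred in $I$ equal installments. Each installment consists of $n-1$ bilateral transfers, one between each beneficiary and the expert. Choose $I$ so large that each bilateral transfer is at most $\eta/n$ in absolute value for all $\theta$.

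Call each act of training and each bilateral transfer a *task*, and number the tasks $k=1,\dots,K$. Every bilateral transfer is carried out by a walk from Lemma 2 with stake $\eta$. Given the reports, all of the mediator's draws are independent. Choose the precision of the walks so that the product $L(\theta)$ of their likelihood ratios satisfies, after every history,
$$|L(\theta)-1|\le\frac1{2K}.\tag{3}$$
The main phase has bounded length and does not depend on $\delta$. In Steps 3 to 5, I evaluate it without discounting and add the gains from the closing phase.

**Step 3: Payoffs from stopping between tasks.** Let $H_k(\theta)$ be the probability that task $k$ is carried out under reports $\theta$. Fix a type $\theta_i$, and let $e_k(\theta)$ be his expected gain from task $k$ when it is carried out. Then $|e_k|\le\eta$. Define $W_0=0$ and
$$W_k(\theta_i')=\sum_{l\le k}\sum_{\theta_{-i}}\mu(\theta_{-i}\mid\theta_i)\,H_l(\theta_i',\theta_{-i})\,e_l(\theta_i',\theta_{-i}).$$

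Suppose task $k$ belongs to round $j$, and let $\hat q$ be $q$ rounded down to the grid. The training terms in $W_k$ sum to the expectation of $u_i(\hat q\wedge z_j,\theta_i)$. This is within $\eta$ of the expectations of both $u_i(q\wedge z_{j-1},\theta_i)$ and $u_i(q\wedge z_j,\theta_i)$. The transfer terms are within $\eta$ of the expectation of $(1-\lambda)r_i^{z_{j-1}}+\lambda r_i^{z_j}$, where $\lambda$ is the fraction of the round's installments that are complete. Hence $W_k(\theta_i')$ is within $2\eta$ of
$$(1-\lambda)V_i(\theta_i,\theta_i';z_{j-1},r^{z_{j-1}})+\lambda V_i(\theta_i,\theta_i';z_j,r^{z_j}).$$
After the last task the expected transfers equal $\bar y$ exactly, so $W_K(\theta_i)\ge U_i(\theta_i)-\eta$. Lemma 5 now gives, for $k=1,\dots,K$,
$$W_K(\theta_i)-W_k(\theta_i)\ge-3\eta,\tag{4}$$
$$W_K(\theta_i)-W_k(\theta_i')\ge\gamma-3\eta\quad\text{for }\theta_i'\ne\theta_i.\tag{5}$$

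**Step 4: A truthful player obeys.** Consider any period of task $k$, after the announcement. The player's posterior on $\theta_{-i}$ is proportional to the weights
$$\mu(\theta_{-i}\mid\theta_i)H_k(\theta)L(\theta),$$
which sum to at most $3/2$. Using these unnormalized weights, his gains from obeying in all later periods consist of three parts.

- The rest of task $k$ contributes at least $-4\eta\cdot\frac32=-6\eta$, by Lemma 2 iii).
- The later tasks contribute at least $W_K(\theta_i)-W_k(\theta_i)-\eta\ge-4\eta$, by (3) and (4).
- The closing phase is evaluated with the weights $\mu(\theta_{-i}\mid\theta_i)H_K(\theta)L(\theta)$. These sum to at least $\beta/2$, and after normalization each is at least $\alpha$. By (2), the phase contributes at least $\beta g/2\ge13\eta$.

The total is at least $3\eta$, so his expected later gains are at least $2\eta$. Disobeying saves him at most $\eta$ in the current period and forfeits those gains. Obedience is therefore optimal, with a margin of $\eta$. The last bullet also shows that his beliefs on entering the closing phase always satisfy the premise of Step 1.

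**Step 5: No player lies.** Let type $\theta_i$ report $\theta_i'\ne\theta_i$ and follow any pure rule for when to disobey. The others obey whatever their types, so while the main phase lasts, this rule depends only on the walks.

Let $\nu_k$ be the probability that the rule has not disobeyed before task $k$, when all walks follow their reference laws $P_0$ and the mediator never ends the main phase early. Then $1=\nu_1\ge\dots\ge\nu_K$, and we set $\nu_{K+1}=0$. By (3), under reports $\theta'$ the probability that task $k$ is started is within $1/(2K)$ of $\nu_kH_k(\theta')$.

Credit the player with $e_k$ for every task that is started. He interrupts at most one task. By doing so he saves at most $\eta$ in the current period and, by Lemma 2 iii), at most $4\eta$ in conditional expectation over the rest of that task. His expected gains in the main phase are therefore at most
$$\sum_k\nu_k\big[W_k(\theta_i')-W_{k-1}(\theta_i')\big]+\eta+5\eta=\sum_k(\nu_k-\nu_{k+1})W_k(\theta_i')+6\eta.$$
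The weights $\nu_k-\nu_{k+1}$ are nonnegative and sum to one. By (5), the right side is at most $W_K(\theta_i)-\gamma+9\eta$. The closing phase adds at most $n\omega\le\gamma/2$. Since $\gamma\ge20\eta$, lying yields at most $W_K(\theta_i)-\eta$. Truth-telling yields at least $W_K(\theta_i)$, by (2).

**Step 6: Discounting and the outcome.** Steps 4 and 5 hold with a margin $\eta$ that does not depend on $\delta$. The main phase has bounded length and bounded gains, so restoring discounting changes these comparisons by an amount that vanishes uniformly as $\delta\to1$. The closing phase was analyzed at the actual $\delta$. For all $\delta$ near 1, the strategies therefore form a perfect Bayesian equilibrium.

The main phase ends at a level distributed as $\hat q$, and any later training moves knowledge by less than $\varepsilon$. Expected undiscounted transfers in the main phase equal $\bar y$, and the closing phase changes each player's transfer by at most $n\omega$. Since $\omega\to0$ as $\varepsilon\to0$, the outcome lies in any prescribed neighborhood of $(x,y)$ for small $\varepsilon$ and all $\delta$ near enough to 1. Letting $\varepsilon\to0$ slowly as $\delta\to1$ shows that $(x,y)$ is attainable. ∎

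### A.2 Proofs for Section 4

**Proof of Proposition 2.** Let $q(\cdot)$ be the allocation of the given mechanism, and define the tariff
$$P(s)=\min_{\theta_1}[U_1(\theta_1)+\theta_1c(s)].$$
By (IC), $P(q(\theta_1))=y_1(\theta_1)$. Define $r^s$ by $r_1^s(\theta_1)=P(q(\theta_1)\wedge s)$. The expert's slacks at $(s,r^s)$ are nonnegative by the definition of $P$.

The function $P-\theta_1c$ is concave in $c$ and is maximized at $q(\theta_1)$. On $[0,s]$ it is therefore maximized at $q(\theta_1)\wedge s$, with value at least $P(0)\ge0$. So the deterministic mechanism $(q\wedge s,r^s)$ is incentive compatible and individually rational for the expert. Its profit is either negative or, by optimality, at most that of the given mechanism. In both cases the principal's slack is nonnegative. Thus (S) holds, and Theorem 1 applies. ∎

**Proof of Proposition 3.** Label types by $c$ and $v$. The first best always transfers the basic part, and transfers the advanced part unless $(c,v)=(5,2)$. Its surplus is $Z+\frac74$. Set
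$$U_1(5)=U_2(2)=\tfrac12\big(Z-\tfrac14\big),\qquad U_1(1)=U_1(5)+2,\qquad U_2(6)=U_2(2)+2.$$
These payoffs exhaust the surplus, so Lemma 3 provides transfers that deliver them. Types $c=1$ and $v=6$ are indifferent to lying, and the other two types lose 2 by lying. Hence (IC) and (IR) hold.

Now take any equilibrium outcome. Write $b_{cv}=\mathbb E[b(q)\mid c,v]$. The surplus is $Z\,\mathbb E\,a(q)+Y$, where
$$Y=\tfrac14(b_{12}+5b_{16}-3b_{52}+b_{56}).$$
By Lemma 1, some rule settles level $\frac12$. Average the constraints of type $c=5$ over his two reports, do the same for type $v=2$, and add. The transfers cancel, leaving
$$U_1(5)+U_2(2)\ge Z\,\mathbb E\,a(q).$$
By (IC), $U_1(1)\ge U_1(5)+2(b_{52}+b_{56})$ and $U_2(6)\ge U_2(2)+2(b_{12}+b_{52})$. Expected payoffs sum to the surplus, so $Y\ge b_{12}+b_{56}$. Therefore $4Y\le5+b_{12}+b_{56}\le5+Y$, which gives $Y\le\frac53$. ∎

**Proof of Proposition 4.** Necessity follows from (IR), budget balance, (S) and (1).

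For sufficiency, Lemma 3 provides a transfer rule that delivers $U$ under truth-telling. For each $s$, it also provides a rule under which every truthful slack equals $\frac1n\mathbb E[G(q,\theta)-G(q\wedge s,\theta)]\ge0$. Add a large multiple of $\zeta$ to each of these rules. This leaves truthful payoffs unchanged and makes the slack of every lie positive. Together with $U\ge0$, we obtain (IC), (IR) and (S), and Theorem 1 applies.

An efficient allocation maximizes $G(\cdot,\theta)$ at every $\theta$, so it satisfies the inequality in the proposition. ∎
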